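\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\xiu}{\xi^{\uparrow}}
\newcommand{\Mon}{\mathcal{M}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Limit theory for the monotone part of Chatterjee's rank correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

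\begin{abstract}
Siburg introduced the monotone part $\xiu$ of Chatterjee's rank correlation. He proved that it is weakly continuous on copulas and that its plug-in estimator $\xiu_n$ is consistent for continuous marginals, and he left the asymptotic distribution open. We show that $\xiu$ is Lipschitz continuous in the uniform metric on copulas, with best constant $12$. For every distribution with non-degenerate response, $\xiu_n$ is asymptotically linear and efficient, with a remainder of order $n^{-2/3}$; this exponent is optimal. Under negative quadrant dependence, where $\xiu=0$, the normal limit degenerates. For independent variables and a continuous predictor, we prove that $(n\xiu_n-\log n)/\sqrt{\log n}$ is asymptotically normal, and we compute the variance. Finally, independence is asymptotically least favourable among all negatively quadrant dependent distributions with a given law of the response. This gives a consistent rank test of negative quadrant dependence with asymptotically exact size and no tuning parameter.
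\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(X,Y)$ have distribution $P$, and let the law $\mu$ of $Y$ be non-degenerate. \citet{Siburg2026} defined the monotone part of the rank correlation of \citet{Chatterjee2021}, which can be written as
\begin{equation}\label{eq:def}
\xiu(P)=1-\frac{\int\min_{k\in\Mon}\E\bigl(\1\{Y\ge t\}-k(X)\bigr)^2\,d\mu(t)}{\int\Var\bigl(\1\{Y\ge t\}\bigr)\,d\mu(t)},
\end{equation}
where $\Mon$ is the set of non-decreasing functions $\R\to[0,1]$. It is zero if and only if $P$ is negatively quadrant dependent (NQD), and one if and only if $Y$ is a non-decreasing function of $X$. Siburg proved that $\xiu$ is continuous under uniform convergence of copulas (his Theorem~4.5(f)). He deduced that $\xiu_n=\xiu(P_n)$, with $P_n$ the empirical distribution, is strongly consistent when both marginals are continuous (his Theorem~7.7).

\emph{The question.} These results give no rate, confidence interval or test. The asymptotic distribution of $\xiu_n$ is left open in \citet[Remark~7.8]{Siburg2026}. The simulations there show a positive bias, fluctuations of order $n^{-1/2}$ when $\xiu>0$, and a mean of order $(\log n)/n$ under independence. We ask how $\xiu_n$ is distributed in these two regimes.

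\emph{Approach and main results.} We write $\xiu$ as an integral, over thresholds and slopes, of maxima of linear functionals of $P$. For the empirical distribution these are maxima of random walks. This leads to the following results.
\begin{enumerate}
\item All copulas satisfy $|\xiu(C_1)-\xiu(C_2)|\le12\|C_1-C_2\|_\infty$, and $12$ is the best constant. A similar bound holds for arbitrary distributions, so consistency needs no assumption on the marginals (Theorem~\ref{thm:lip}).
\item For every $P$, the sequence $\sqrt n(\xiu_n-\xiu(P))$ has a normal limit. The influence function is explicit and efficient, the variance can be estimated consistently, and the remainder has the optimal order $n^{-2/3}$ (Theorem~\ref{thm:clt}).
\item If $X$ is continuous and independent of $Y$, then
\[
\frac{n\xiu_n-\log n}{\sqrt{\log n}}\ \xrightarrow{\ d\ }\ N(0,\tau_\mu^2)
\]
with an explicit $\tau_\mu^2$. All continuous $\mu$ give the same value, which lies between $1.598$ and $1.626$ (Proposition~\ref{prop:gamma} and Theorem~\ref{thm:null}(a)).
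\item The supremum of the upper tail probabilities of this statistic over all NQD distributions with marginal $\mu$ has the same limit as under independence (Theorem~\ref{thm:null}(b)).
\end{enumerate}

\emph{What is new.} The central limit theorem in (2) requires no density, no smoothness and no stochastic monotonicity, and it allows ties in both variables. The supremum in (4) is taken before the limit, so it includes singular distributions and distributions that vary with $n$. We do not find a non-degenerate limit law for each individual $P$ at which the variance in (2) vanishes. Example~\ref{ex:deg} shows that this variance can vanish even if $0<\xiu<1$; in such cases we prove only the rate $O_\Prob(n^{-2/3})$.

\emph{Related work.} The minimisers in \eqref{eq:def} form the isotonic distributional regression of \citet{HZG2021}; see \citet{ArnoldZiegel2023} for its population version. The rate $n^{-2/3}$ is familiar from risk bounds for isotonic regression \citep{Zhang2002,MPC2025}. \citet{MukherjeeSen2019} proved efficiency of plug-in estimators for integrated functionals of a monotone density. For Chatterjee's coefficient itself, see \citet{LinHan2022} for asymptotic normality and \citet{DetteHan2026} for efficient estimation by cross-fitting.

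Closest to (3) are \citet{GroeneboomPyke1983}, who found a normal limit with mean $\log n$ and variance $3\log n$ for the squared slope of an empirical concave majorant, and \citet{CaoBickel2020}, who proved the corresponding result for the isotonic regression of the ranks of $Y$ on $X$. Both concern a single concave majorant with exchangeable increments. The statistic $\xiu_n$ involves up to $n-1$ dependent majorants, and exchangeability is lost in (4). Our computation of $\tau_\mu^2$ uses a theorem of \citet{FranceschiRaschel2017} on reflected Brownian motion.

Section~\ref{sec:prelim} provides the tools. Lipschitz continuity is proved in Section~\ref{sec:lip} and the central limit theorem in Section~\ref{sec:clt}. Section~\ref{sec:null} deals with negative quadrant dependence.

\section{Preliminaries}\label{sec:prelim}

We write $Pg=\int g\,dP$, identify functions and sets on $\R$ with functions and events of $X$, and denote the $L^q$-norm of a random variable by $\|\cdot\|_q$. The letter $K$ stands for constants that may change from line to line. They are absolute unless stated otherwise.

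\subsection{Isotonic regression and its level sets}
Put $f_t=\1\{Y\ge t\}$ and
\[
p(t)=Pf_t,\quad d(t)=p(t)(1-p(t)),\quad r(t)=\min_{k\in\Mon}P(f_t-k)^2,\quad D=\int d\,d\mu,\quad R=\int r\,d\mu .
\]
Thus $R=(1-\xiu)D$. We set $\xiu=0$ if $\mu$ is degenerate; then $R=D=0$ and this identity remains true.

The minimum is attained at some $m_t\in\Mon$, which is the projection of $f_t$ onto the closed cone generated by the bounded non-decreasing functions of $X$ \citep[Section~7.1]{Siburg2026}. This projection is continuous and order preserving \citep{BBBB1972}. Replacing $m_t$ by $\inf_{q<t,\,q\in\mathbb Q}m_q$, we may therefore assume that $m_t(x)$ is jointly measurable and non-increasing in $t$. The projection property gives
\begin{equation}\label{eq:proj}
Pm_t=p(t),\qquad r(t)=p(t)-Pm_t^2,\qquad P(f_t-k)^2\ge r(t)+P(k-m_t)^2\quad(k\in\Mon).
\end{equation}
Given independent observations $(X_i,Y_i)$, $i\le n$, from $P$, the corresponding objects for $P_n$ are denoted by $\mu_n,p_n,d_n,r_n,D_n,R_n$ and $m_{n,t}$.

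Let $\mathcal A$ be the family of open or closed upper half-lines, including $\emptyset$ and $\R$. The next lemma is a form of the classical description of isotonic regression by its level sets.

\begin{lemma}\label{lem:level}
Let $t,a\in\R$ and $A_a=\{m_t>a\}$.
\begin{enumerate}
\item[(i)] $P[(f_t-a)(\1_A-\1_{A_a})]\le-P[|m_t-a|\1_{A\triangle A_a}]$ for all $A\in\mathcal A$.
\item[(ii)] $\max_{A\in\mathcal A}P[(f_t-a)\1_A]=P(m_t-a)_+$, and the maximum is attained at $A_a$.
\item[(iii)] $P(f_t-k)^2=p(t)-2\int_0^1P[(f_t-a)\1\{k>a\}]\,da$ for all $k\in\Mon$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $P[(f_t-m_t)k]\le0$ for bounded non-decreasing $k$. If $h$ is Lipschitz, then $m_t\pm\varepsilon h(m_t)$ is non-decreasing for small $\varepsilon$, so $P[(f_t-m_t)h(m_t)]=0$. Bounded pointwise approximation gives $P[(f_t-m_t)\1_{A_a}]=0$. Writing $f_t-a=(f_t-m_t)+(m_t-a)$ yields (i) and (ii). Part (iii) follows from $k^2-2f_tk=2\int_0^k(a-f_t)\,da$.
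\end{proof}

\subsection{Two inequalities}
Let $\mathcal B$ be a family of intervals that is totally ordered by inclusion, and put $|B|=nP(X\in B)$. For a measurable $g$ with $|g|\le2$ let
\[
G(B)=\sum_ig(X_i,Y_i)\1_B(X_i)-nP(g\1_B).
\]
The sum runs either over a sample of size $n$ or over a Poisson process with intensity $nP$. Suprema over $\mathcal B$ reduce to countable ones.

\begin{lemma}\label{lem:max}
For $x\ge1$ and $q\ge2$ we have $\|\sup_{|B|\le x}|G(B)|\|_q\le K_q\sqrt x$. For $0<a\le1$ and $x\ge a^{-2}$,
\[
\Bigl\|\sup_{|B|\ge x}\bigl(|G(B)|-a|B|\bigr)_+\Bigr\|_4\le\frac{K}{a^2\sqrt x},\qquad
\Bigl\|\sup_{B}\bigl(|G(B)|-a|B|\bigr)_+\Bigr\|_4\le\frac Ka .
\]
\end{lemma}

\begin{proof}
The number $N$ of points in the union of the sets with $|B|\le x$ is binomial or Poisson with mean at most $x$. After symmetrisation by random signs, and given the points, the sums form a martingale along $\mathcal B$ with at most $N$ bounded increments. The inequalities of Doob and Khintchine give the bound $K_q\|\sqrt N\|_q$, which proves the first claim. Now use $(y-c)_+\le y^3/c^2$ and the first claim with $q=12$. The sets with $2^lx\le|B|\le2^{l+1}x$ contribute at most $Ka^{-2}(2^lx)^{-1/2}$, and summation over $l\ge0$ gives the second claim. The third follows from the other two with $x=a^{-2}$.
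\end{proof}

The second inequality handles the fact that the thresholds in $\xiu_n$ are taken from the sample. Its proof is a leave-one-out argument in the style of \citet{BousquetElisseeff2002}.

\begin{lemma}\label{lem:stab}
Let $Q(t)$ be a bounded measurable function of $t$ and the sample. Suppose that, for every $t$, replacing one observation changes $Q(t)$ by at most $c$. Then
\[
\Bigl\|\int\bigl(Q(t)-\E Q(t)\bigr)\,d(\mu_n-\mu)(t)\Bigr\|_2\le5c .
\]
\end{lemma}

\begin{proof}
Let $\E_i$ denote integration over the $i$-th observation. Put $Q_i(t)=\E_iQ(t)-\E Q(t)$ and $V_i=Q_i(Y_i)-\int Q_i\,d\mu$. The integral differs from $n^{-1}\sum_iV_i$ by at most $2c$. We have $\E_iV_i=0$, and $\E V_i^2\le\int\Var Q(t)\,d\mu(t)\le nc^2$ by the Efron--Stein inequality. For $i\ne j$, the relations $\E_iV_i=\E_jV_j=0$ give
\[
\E V_iV_j=\E\bigl[(V_i-\E_jV_i)(V_j-\E_iV_j)\bigr]\le4c^2 .
\]
Hence $\|n^{-1}\sum_iV_i\|_2\le\sqrt5\,c$.
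\end{proof}

\section{Lipschitz continuity}\label{sec:lip}

For a copula $C$, let $\xiu(C)$ be the monotone part of the associated distribution. For distributions $P,P'$ let $\|P-P'\|$ be the supremum of $|P(I\times I')-P'(I\times I')|$ over all half-lines $I,I'$, open or closed and of either orientation, including $\R$.

\begin{theorem}\label{thm:lip}
The following hold.
\begin{enumerate}
\item[(a)] For every copula $C$,
\[
\xiu(C)=12\int_0^1\!\!\int_0^1\max_{0\le u\le1}\bigl(C(u,v)-au\bigr)\,da\,dv-2 .
\]
Consequently $\xiu$ is convex on copulas, and $|\xiu(C_1)-\xiu(C_2)|\le12\|C_1-C_2\|_\infty$. The constant $12$ is best possible.
\item[(b)] If $\mu$ is non-degenerate, then $|\xiu(P)-\xiu(P')|\le8\|P-P'\|/D$ for every $P'$. In particular, $\xiu_n\to\xiu(P)$ almost surely, and $\|\xiu_n-\xiu(P)\|_2\le K/(D\sqrt n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $h_v$ be the derivative of the least concave majorant of $C(\cdot,v)$. By \citet[Theorems~3.3 and~7.5(f)]{Siburg2026}, $\xiu(C)=6\iint h_v(u)^2\,du\,dv-2$. Since $h_v$ is non-increasing with values in $[0,1]$, we have $h_v^2=2\int_0^1(h_v-a)_+\,da$ and $\int_0^1(h_v-a)_+\,du=\max_u(C(u,v)-au)$. This proves the formula and its consequences.

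For optimality, let $M(u,v)=\min(u,v)$. Let $C_\delta$ be the shuffle of $M$ that exchanges $[0,\delta]$ and $[1-\delta,1]$ by translations and fixes the rest. Then $0\le M-C_\delta\le\delta$, and $M-C_\delta=\delta$ on $[\delta,1-\delta]^2$. Fix $a,v\in(0,1)$. For small $\delta$, the value of $C_\delta(u,v)-au$ is at most $\delta$ for $u<\delta$, at most $v-a(1-\delta)$ for $u>1-\delta$, and at most $(1-a)v-\delta$ in between. So its maximum is eventually at most $(1-a)v-\delta$, whereas the maximum for $M$ is $(1-a)v$. Fatou's lemma gives $\liminf_{\delta\downarrow0}(\xiu(M)-\xiu(C_\delta))/\delta\ge12$.

(b) We mark the objects belonging to $P'$ by a prime. For $k\in\Mon$ write $(f_t-k)^2=f_t(1-k)^2+(1-f_t)k^2$. Both summands are mixtures of indicators of products of half-lines, so
\begin{equation}\label{eq:unif}
|(P-P')(f_t-k)^2|\le2\|P-P'\|,\qquad\sup_t|r(t)-r'(t)|\le2\|P-P'\| .
\end{equation}
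By \eqref{eq:proj}, $r$ is a difference of two monotone functions with values in $[0,1]$. Hence $|\int r\,d(\mu-\mu')|\le2\|P-P'\|$ and $|R-R'|\le4\|P-P'\|$. The same argument with constant $k$ gives $|D-D'|\le4\|P-P'\|$. The inequality now follows from
\[
D\bigl(\xiu(P)-\xiu(P')\bigr)=R'-R+\bigl(1-\xiu(P')\bigr)(D-D').
\]
Products of half-lines form a Vapnik--Chervonenkis class. Thus $\|P_n-P\|\to0$ almost surely and $\E\|P_n-P\|^2\le K/n$.
\end{proof}

\section{Asymptotic normality for arbitrary distributions}\label{sec:clt}

Let $\mu$ be non-degenerate, and define
\begin{align*}
\varphi(x,y)&=\int\bigl(\1\{y\ge t\}-m_t(x)\bigr)^2\,d\mu(t)+r(y)-2R,\\
\chi(y)&=\int\bigl(\1\{y\ge t\}-p(t)\bigr)^2\,d\mu(t)+d(y)-2D,\\
\psi&=\bigl((1-\xiu(P))\chi-\varphi\bigr)/D,\qquad\sigma^2=P\psi^2 .
\end{align*}
The three functions are bounded and have mean zero. For continuous $\mu$ we have $\chi=0$ and $\psi=-6\varphi$. Let $\psi_n$ be the function $\psi$ computed from $P_n$, and let $\sigma_n^2=P_n\psi_n^2$.

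The remainder of the linear approximation is governed by the excess fit
\[
e_n(t)=P_n(f_t-m_t)^2-r_n(t)\ge0 .
\]

\begin{lemma}\label{lem:excess}
For all $P$, $t$ and $n$ we have $\E e_n(t)\le Kn^{-2/3}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:level}(ii) and (iii), applied to $P_n$, give
\begin{equation}\label{eq:excess}
ne_n(t)=2\int_0^1\max_{A\in\mathcal A}nP_n\bigl[(f_t-a)(\1_A-\1_{A_a})\bigr]\,da,\qquad A_a=\{m_t>a\}.
\end{equation}
Let $\delta=n^{-1/3}$ and $w_a=nP(|m_t-a|\le\delta)$. The sets $B=A\triangle A_a$ form two totally ordered families of intervals. By Lemma~\ref{lem:level}(i), the expression under the maximum is at most $|G(B)|-\delta(|B|-w_a)_+$, where $g=f_t-a$. Put $x=2w_a+4\delta^{-2}$, so that $|B|-w_a\ge|B|/2$ whenever $|B|\ge x$. Applying Lemma~\ref{lem:max} separately to $|B|\le x$ and $|B|\ge x$, we bound the expected maximum by $K(\sqrt{w_a}+\delta^{-1})$. Since $\int w_a\,da\le2n\delta$, we obtain $n\E e_n(t)\le K(\sqrt{n\delta}+\delta^{-1})=2Kn^{1/3}$.
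\end{proof}

\begin{theorem}\label{thm:clt}
For every $P$ with non-degenerate $\mu$ the following hold.
\begin{enumerate}
\item[(a)] \emph{Asymptotic normality.} For all $n$,
\[
\E\bigl|\xiu_n-\xiu(P)-P_n\psi\bigr|\le KD^{-2}n^{-2/3}.
\]
In particular, $\sqrt n(\xiu_n-\xiu(P))\to N(0,\sigma^2)$ in distribution.
\item[(b)] \emph{Optimality.} The exponent $2/3$ cannot be increased. For the copula $uv(1+(1-u)(1-v))$, the bias of $\xiu_n$ is positive and of exact order $n^{-2/3}$.
\item[(c)] \emph{Efficiency.} The estimator $\xiu_n$ is asymptotically efficient at $P$ in the nonparametric model, with tangent set given by the bounded scores.
\item[(d)] \emph{Variance estimation.} $\sigma_n^2\to\sigma^2$ almost surely.
\item[(e)] \emph{Degeneracy.} $\sigma^2\le KD^{-2}\xiu(P)$. If the product of the marginals is absolutely continuous with respect to $P$, then $\sigma^2=0$ if and only if $P$ is NQD.
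\end{enumerate}
\end{theorem}

\begin{proof}
(a) Since $\E r_n=r-\E e_n$, we have
\[
R_n=\int r_n\,d\mu+\int(r-\E e_n)\,d(\mu_n-\mu)+\int(r_n-\E r_n)\,d(\mu_n-\mu).
\]
Replacing an observation changes $r_n(t)$ by at most $1/n$, so the last term has $L^2$-norm at most $5/n$ by Lemma~\ref{lem:stab}. By Lemma~\ref{lem:excess}, $\|\int\E e_n\,d(\mu_n-\mu)\|_2\le Kn^{-7/6}$. Inserting $r_n(t)=P_n(f_t-m_t)^2-e_n(t)$ in the first term, we find
\[
\Bigl\|R_n-R-P_n\varphi+\int e_n\,d\mu\Bigr\|_2\le K/n .
\]
The same computation with $\Mon$ replaced by the constants has excess fit $(p_n-p)^2$, and it gives $\|D_n-D-P_n\chi\|_2\le K/n$. Next,
\[
D\bigl(\xiu_n-\xiu(P)\bigr)=\bigl(1-\xiu(P)\bigr)(D_n-D)-(R_n-R)-(D_n-D)\bigl(\xiu_n-\xiu(P)\bigr).
\]
By Theorem~\ref{thm:lip}(b), the last product has $L^1$-norm at most $K/(nD)$. Therefore
\begin{equation}\label{eq:expansion}
\xiu_n-\xiu(P)=P_n\psi+\frac1D\int e_n\,d\mu+\eta_n,\qquad\E|\eta_n|\le\frac K{nD^2},
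\end{equation}
and Lemma~\ref{lem:excess} proves (a).

(b) Here $m_t(x)=\E[f_t\mid X=x]=1-t+t(1-t)(2x-1)$ on $[0,1]$. Let $t,x\in[\frac14,\frac34]$ and $a=m_t(x)$, and choose $A=(x+n^{-1/3},\infty)$ in \eqref{eq:excess}. The resulting sum of $n$ bounded independent terms has mean $-t(1-t)n^{1/3}$ and variance of exact order $n^{2/3}$. By the Berry--Esseen theorem, its positive part has expectation at least $cn^{1/3}$ for some $c>0$ and all large $n$, uniformly in $t$ and $x$. The maximum in \eqref{eq:excess} is non-negative. Hence $\liminf n^{2/3}\int\E e_n\,d\mu>0$, and \eqref{eq:expansion} gives the claim.

(c) Let $P_\varepsilon=(1+\varepsilon s)P$ with $s$ bounded and $Ps=0$. For $k\in\Mon$ and $z^2=P(k-m_t)^2$, $z\ge0$, \eqref{eq:proj} yields
\[
P_\varepsilon(f_t-k)^2-P_\varepsilon(f_t-m_t)^2\ge z^2-2|\varepsilon|\,\|s\|_\infty z\ge-\varepsilon^2\|s\|_\infty^2 .
\]
So the minimal risk under $P_\varepsilon$ is $r(t)+\varepsilon P[s(f_t-m_t)^2]+O(\varepsilon^2)$, uniformly in $t$. Thus $R$ has derivative $P(s\varphi)$ at $\varepsilon=0$. In the same way $D$ has derivative $P(s\chi)$, and so $\xiu$ has derivative $P(s\psi)$. Hence $\psi$ is the efficient influence function. An estimator that is asymptotically linear with this influence function is efficient \citep[Lemma~25.23]{vdV1998}.

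(d) It suffices to show that $P_n(\psi_n-\psi)^2\to0$ almost surely. We know that $R_n\to R$ and $D_n\to D$, and that $p_n\to p$ and $r_n\to r$ uniformly. By \eqref{eq:proj} for $P_n$ and \eqref{eq:unif},
\[
\sup_tP_n(m_{n,t}-m_t)^2\le\sup_te_n(t)\le4\|P_n-P\|\to0 .
\]
So $m_{n,t}$ may be replaced by $m_t$ in the definition of $\psi_n$. The integrands in $\varphi$ and $\chi$ have uniformly bounded variation in $t$, so $\mu_n$ may then be replaced by $\mu$.

(e) We have $D\psi=\chi-\varphi-\xiu(P)\chi$. Moreover, $\chi-\varphi$ is the centred version of a function bounded in absolute value by $2\int|m_t(x)-p(t)|\,d\mu(t)+(d-r)(y)$. Since $d(t)-r(t)=P(m_t-p(t))^2$ has $\mu$-integral $D\xiu(P)$, the bound follows. In particular, NQD implies $\sigma^2=0$.

Conversely, let $\sigma^2=0$ under the stated assumption. Then $\psi=0$ almost everywhere for the product of the marginals. For almost every pair $x<x'$, put $h(t)=m_t(x')-m_t(x)\ge0$. The difference $\varphi(x',y)-\varphi(x,y)$ equals a constant minus $2\int_{(-\infty,y]}h\,d\mu$, and it vanishes for $\mu$-almost every $y$. Hence $h=0$ $\mu$-almost everywhere, except possibly at an atom $t=\min\operatorname{supp}\mu$. At such an atom $m_t=1$ almost surely. So $m_t$ is almost surely constant for $\mu$-almost every $t$, that is, $\xiu(P)=0$. This is equivalent to NQD \citep[Theorem~7.5(c)]{Siburg2026}.
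\end{proof}

Whenever $\sigma^2>0$, the intervals $\xiu_n\pm z_{\alpha/2}\sigma_n/\sqrt n$ thus have asymptotic coverage $1-\alpha$, where $z_\alpha$ is the upper $\alpha$-quantile of $N(0,1)$. One might expect $\sigma^2>0$ as soon as $0<\xiu<1$. This is false, even for distributions with a density.

\begin{example}\label{ex:deg}
Let $P$ be uniform on $[0,\frac12]^2\cup[\frac12,1]^2$. For $x,y<\frac12$ and $t\in[0,1]$ we have $m_t(x)=(1-2t)_+$ and $r(y)=y(1-2y)$, and the integral in $\varphi(x,y)$ equals $\frac16-y(1-2y)$. The other square is symmetric. Hence $R=\frac1{12}$ and $\varphi=0$ almost surely, so $\xiu(P)=\frac12$ and $\sigma^2=0$.
\end{example}

\section{Negative quadrant dependence}\label{sec:null}

\subsection{The limiting variance}
Let $B_1,B_2$ be standard Brownian motions with correlation $\rho\in[0,1]$, and let $W_i(a)=\sup_{s\ge0}(B_i(s)-as)$ for $a>0$. This variable is exponential with mean $1/(2a)$. Define
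\[
\kappa_\rho(a,b)=\Cov\bigl(W_1(a),W_2(b)\bigr),\qquad\gamma(\rho)=4\int_0^\infty\kappa_\rho(1,b)\,db .
\]
By Brownian scaling, $\kappa_\rho$ is symmetric and homogeneous of degree $-2$. Let $\rho(t,t')\ge0$ be the correlation of $f_t$ and $f_{t'}$, and put
\begin{equation}\label{eq:tau}
\tau_\mu^2=\frac1{D^2}\iint d(t)\,d(t')\,\gamma\bigl(\rho(t,t')\bigr)\,d\mu(t)\,d\mu(t').
\end{equation}
Thresholds with $d(t)=0$ are omitted from such integrals.

\begin{proposition}\label{prop:gamma}
The following hold.
\begin{enumerate}
\item[(a)] $|ab\,\kappa_\rho(a,b)|\le K\min(a/b,b/a)$ and $\gamma(1)=3$. For $\rho<1$, with $\beta=\arccos(-\rho)$ and $q=\pi/\beta$,
\begin{gather*}
\gamma(\rho)=4\rho-1+4\sin^3\beta\int_0^{\beta/2}\frac{F(\theta)}{\sin\theta\,\sin(\beta-\theta)}\,d\theta,\\
F(\theta)=\frac{q^2}{2\sin^2(q\theta)}-\frac1{2\sin^2\theta}-\frac{q^2-1}6 .
\end{gather*}
\item[(b)] $0<\tau_\mu^2\le3$, and $\tau_\mu^2=3$ if $\mu$ is a two-point distribution. All continuous $\mu$ give the same value $\tau^2$, and $1.598<\tau^2<1.626$.
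\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\rho<1$, and define $\theta\in(0,\beta)$ by $x:=a/b=\sin\theta/\sin(\beta-\theta)$. By time reversal, $(W_1(a),W_2(b))$ has the stationary distribution of $(B_1(s)-as,B_2(s)-bs)$ reflected orthogonally in the quadrant. By \citet[Theorem~1 and Section~2.1]{FranceschiRaschel2017}, its moment generating function $L$ satisfies, for $y,z\le0$,
\[
-\bigl(\tfrac12y^2+\rho yz+\tfrac12z^2-ay-bz\bigr)L(y,z)=yL_1(z)+zL_2(y),\qquad L_1(z)=\frac{a\,w'(0)\,z}{w(z)-w(0)} .
\]
Here $L_2$ is the symmetric counterpart of $L_1$, and in our parametrisation
\[
w(z)=\cos\bigl(q\arccos(\cos\theta-za^{-1}\sin\beta\sin\theta)\bigr).
\]
Taylor expansion gives $L_1''(0)=-\frac a3\bigl(w'''/w'-\frac32(w''/w')^2\bigr)(0)=a^{-1}F(\theta)\sin^2\beta$. Comparing the coefficients of $yz^2$, we get
\[
2b\,\E[W_1(a)W_2(b)]=\frac\rho b+\frac1{2a}-\frac a{2b^2}+L_1''(0),
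\]
and therefore
\begin{equation}\label{eq:kappa}
ab\,\kappa_\rho(a,b)=\tfrac12\rho x-\tfrac14x^2+\tfrac12F(\theta)\sin^2\beta .
\end{equation}
For $x\le1$ we have $\theta\le\beta/2$ and $\sin\theta\le x$. In this range $F$ is smooth in $(\theta,q)$, even in $\theta$, and zero if $\theta=0$ or $q=1$. Hence $|F(\theta)|\le K(q-1)\theta^2$, which gives the bound on $\kappa_\rho$. By continuity in $\rho$, formula \eqref{eq:kappa} holds for $\rho=1$ and $x\le1$ with the last term omitted. Finally, $\gamma(\rho)=8\int_0^1ab\,\kappa_\rho(a,b)\,dx/x$ by symmetry, and $dx/x=\sin\beta\,d\theta/(\sin\theta\sin(\beta-\theta))$.

(b) By (a), $\gamma(\rho)$ is the limit as $l\to\infty$ of $l^{-1}$ times the covariance of the two variables $2\int_1^{e^l}W_i(a)\,da$, $i=1,2$. By the Wiener chaos expansion, each of these covariances is a power series in $\rho$ with non-negative coefficients and no constant term. After division by $l$, their values at $\rho=1$ are bounded. A diagonal argument shows that $\gamma(\rho)=\sum_{k\ge1}c_k\rho^k$ on $[0,1)$ with $c_k\ge0$.

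The bound on $F$ gives $\gamma(\rho)=4\rho-1+O((1-\rho)^2)$ as $\rho\uparrow1$. Thus $\sum c_k=3$ and $\sum kc_k=4$. To find $c_1$, write $\gamma(\rho)=4\rho-1+4\sin^2\beta\int_0^1F\,dx/x$. To first order in $\rho$ we have $q=2-4\rho/\pi$ and $\tan\theta=x+\rho x^2$, and $F=\frac12\tan^2\theta$ for $q=2$. Differentiating and substituting $u=2\theta$, we obtain
\[
c_1=\frac{16}3-\frac{16}\pi\int_0^{\pi/2}\Bigl(\frac{2(1-u\cot u)}{\sin^2u}-\frac23\Bigr)\frac{du}{\sin u}=\frac{16}3-\frac{16}\pi\Bigl(\frac\pi3-\frac49\Bigr)=\frac{64}{9\pi};
\]
an antiderivative is $\frac23(u-\sin u\cos u)/\sin^3u$. So $c_1\rho\le\gamma(\rho)\le3\rho$, and $0<\tau_\mu^2\le3$. For a two-point distribution only $\rho=1$ occurs in \eqref{eq:tau}.

For continuous $\mu$ we have $\tau_\mu^2=\sum c_ku_k$, where
\[
u_k=72\iint_{0<v<w<1}v(1-v)w(1-w)\Bigl(\frac{v(1-w)}{w(1-v)}\Bigr)^{k/2}dv\,dw .
\]
Writing $v$ and $w$ as squared sines gives $u_1=\frac{9\pi^2}{64}-\frac45$, $u_2=\frac25$ and $u_3=\frac{225\pi^2}{64}-\frac{172}5$. The sequence $(u_k)$ is decreasing and convex, and $\sum_{k\ge2}(k-2)c_k=c_1-2$. Therefore
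\[
0\le c_1u_1+(3-c_1)u_2-\tau^2\le(c_1-2)(u_2-u_3),
\]
which gives the numerical bounds.
\end{proof}

\subsection{The limit theorem}
Fix a non-degenerate $\mu$, and let $\mathcal N_\mu$ be the set of NQD distributions whose second marginal is $\mu$. Let $\Phi$ be the standard normal distribution function, and put
\[
T_n=\frac{n\xiu_n-\log n}{\sqrt{\log n}} .
\]

\begin{theorem}\label{thm:null}
The following hold.
\begin{enumerate}
\item[(a)] \emph{Independence.} If $X$ has a continuous distribution function and is independent of $Y$, then $T_n\to N(0,\tau_\mu^2)$ in distribution.
\item[(b)] \emph{Least favourable distribution.} For every $z\in\R$,
\[
\lim_{n\to\infty}\ \sup_{P\in\mathcal N_\mu}\Prob_P(T_n>z)=1-\Phi(z/\tau_\mu).
\]
\item[(c)] \emph{Power.} If $P^{(n)}$ has second marginal $\mu$ and $(n\xiu(P^{(n)})-\log n)/\sqrt{\log n}\to\infty$, then $T_n\to\infty$ in probability under $P^{(n)}$.
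\end{enumerate}
\end{theorem}

The idea for (a) and (b) is to split $n\xiu_n$ into about $\log n$ weakly dependent terms. Under NQD each term has mean at most one. If the means are close to one, the covariances must be close to those under independence. If they are not, the loss in the mean outweighs the fluctuations.

\begin{proof}
Constants may now depend on $\mu$. For (c), put $x_n=n\xiu(P^{(n)})$. By \eqref{eq:expansion}, $e_n\ge0$ and Theorem~\ref{thm:clt}(e), we have $n\xiu_n\ge x_n-O_\Prob(1+\sqrt{x_n})$. This proves (c).

For (a) and (b), let $P=P^{(n)}$ be an arbitrary sequence in $\mathcal N_\mu$. We may assume that $X$ is uniform on $(0,1)$. Indeed, let $H$ be the distribution function of $X$, and replace $X$ by $U=H(X-)+V(H(X)-H(X-))$ with an independent uniform variable $V$. Since $X$ is a non-decreasing function of $U$, this can only increase $\xiu_n$, and it leaves $\xiu_n$ unchanged almost surely if $H$ is continuous. It preserves NQD, because $u\mapsto\Prob(U>u,Y\ge t)$ is linear across each jump of $H$.

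\smallskip
\emph{Step 1: reduction to random walks.} Let $Q(t)=n(d_n(t)-r_n(t))$, so that $nD_n\xiu_n=\int Q\,d\mu_n$. By \eqref{eq:proj},
\[
Q^*(t):=\sum_{i=1}^n\bigl(m_{n,t}(X_i)-p(t)\bigr)^2=Q(t)+n\bigl(p_n(t)-p(t)\bigr)^2 .
\]
Put $s_i^+=n(1-X_i)$, $s_i^-=nX_i$ and $g_t^\pm(y)=\pm(\1\{y\ge t\}-p(t))$. For $0<a\le1$ and $0\le s\le n$ let
\[
S^\pm_{t,a}(s)=\sum_{i:\,s_i^\pm\le s}\bigl(g_t^\pm(Y_i)-a\bigr).
\]
Lemma~\ref{lem:level}(ii) for $P_n$ gives $\sup_sS^\pm_{t,a}(s)=\sum_i(\pm(m_{n,t}(X_i)-p(t))-a)_+$; for the minus sign, pass to complements and use $P_nm_{n,t}=p_n(t)$. Consequently
\[
Q^*(t)=2\sum_\pm\int_0^1\sup_sS^\pm_{t,a}(s)\,da .
\]
We often suppress the sign. Write
\begin{equation}\label{eq:drift}
S_{t,a}(s)=G_{t,a}(s)-b_t(s)-as
\end{equation}
with $G_{t,a}$ centred. The deterministic function $b_t$ is $1$-Lipschitz with $b_t(0)=0$. Negative quadrant dependence says that $b_t\ge0$, and independence gives $b_t=0$.

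By Lemma~\ref{lem:max}, $\E\sup_sS_{t,a}(s)\le K\min(\sqrt n,1/a)$. Hence $\E Q(t)\le\E Q^*(t)\le K\log n$. Lemma~\ref{lem:stab} with $c=2$ now gives $\int Q\,d\mu_n=\int Q^*\,d\mu+O_\Prob(1)$. As $D_n=D+O_\Prob(n^{-1/2})$, it follows that $n\xiu_n=D^{-1}\int Q^*\,d\mu+O_\Prob(1)$.

Let $J=\lfloor\log(\sqrt n/\log n)\rfloor$ and $\ell=n/\log n$. Omitting the slopes $a<e^{-J}$ changes $Q^*(t)$ by $O(\log\log n)$ in mean. For the other slopes we restrict the supremum to $s\le\ell$. By Lemma~\ref{lem:max}, this costs at most $Ke^J\ell^{-1/2}\le K$ in mean.

What remains depends only on the observations with $X_i$ within $1/\log n$ of $0$ or $1$. Their number is binomial, and its total variation distance from the Poisson law with the same mean is at most $2/\log n$ \citep{BarbourHall1984}. By coupling, we may therefore replace the sample by a Poisson process with intensity $nP$, which we do from now on. Define
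\[
W(t,a)=\sup_{s\le\ell}S_{t,a}(s),\qquad Z_j=\frac2D\int\!\!\int_{e^{-j-1}}^{e^{-j}}W(t,a)\,da\,d\mu(t)\quad(0\le j<J).
\]
The families $(Z_j^+)$ and $(Z_j^-)$ are independent, and
\begin{equation}\label{eq:sum}
n\xiu_n=\sum_\pm\sum_{j<J}Z_j^\pm+O_\Prob(\log\log n),\qquad2J=\log n+O(\log\log n).
\end{equation}

\smallskip
\emph{Step 2: the means.} Fix $t$ and a sign. The variable $g_t(Y)$ takes the values $1-\nu$ and $-\nu$ with probabilities $\nu$ and $1-\nu$, where $\nu(1-\nu)=d(t)$. The points of these two types form independent Poisson processes. So there is a representation, with independent unit rate Poisson processes $N_0,N_1$,
\[
S_{t,a}(s)=(1-\nu-a)N_1\bigl(\nu s-b_t(s)\bigr)-(\nu+a)N_0\bigl((1-\nu)s+b_t(s)\bigr).
\]
Let $S^\circ_{t,a}$ be the same expression with $b_t=0$, defined for all $s\ge0$, and let $W^\circ$ be its supremum. Then
\begin{equation}\label{eq:dom}
S_{t,a}(s)\le S^\circ_{t,a}(s)\qquad\text{if }a\le1-\nu,
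\end{equation}
and $W(t,a)=0$ if $a>1-\nu$.

We recall the argument of \citet{Kingman1962}. Let $\zeta$ be an independent copy of a jump of $S^\circ_{t,a}$, so that $\E\zeta=-a$, $\Var\zeta=d(t)$ and $|\zeta|\le2$. Then $(W^\circ+\zeta)_+$ has the law of $W^\circ$. Put $I=(W^\circ+\zeta)_-\in[0,2]$. Comparing first and second moments gives $\E I=a$ and $2a\E W^\circ=d(t)+a^2-\E I^2$. Since $a^2\le\E I^2\le2a$,
\begin{equation}\label{eq:kingman}
\E W(t,a)\le\E W^\circ\le\frac{d(t)}{2a},\qquad\E W^\circ\ge\frac{d(t)}{2a}-1 .
\end{equation}
Thus the deficits $\delta_j=1-\E Z_j$ are non-negative. Let $\Delta_n=\sum_\pm\sum_{j<J}\delta_j^\pm$. Under independence, $S=S^\circ$, and Lemma~\ref{lem:max} gives $\E W(t,a)\ge\E W^\circ-Ka^{-2}\ell^{-1/2}$. In that case $\Delta_n\le K$.

\smallskip
\emph{Step 3: weak dependence.} For an integer $l\ge1$ put $x_2=e^{2(j+l)}$. Put $x_1=e^{2(j-l)}$ if $l\le j$, and $x_1=0$ otherwise. Define $Z_j^{(l)}$ like $Z_j$, but replace $G_{t,a}(s)$ in \eqref{eq:drift} by $G_{t,a}(s\wedge x_2)-G_{t,a}(s\wedge x_1)$. Then $Z_j^{(l)}$ depends only on the points with $s_i\in(x_1,x_2]$, so the sequence $(Z_j^{(l)})_j$ is $2l$-dependent.

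Since $b_t\ge0$ and both suprema are non-negative, the replacement changes $W(t,a)$ by at most
\[
\sup_{s\le x_1}|G_{t,a}(s)|+\sup_{x_2\le s\le\ell}\bigl(|G_{t,a}(s)|-as\bigr)_+,
\]
where an empty supremum is zero. For $a\in[e^{-j-1},e^{-j}]$, Lemma~\ref{lem:max} bounds the $L^4$-norm of this expression by $Ke^{j-l}$, and that of $W(t,a)$ by $Ke^j$. Hence
\[
\|Z_j\|_4\le K,\qquad\|Z_j-Z_j^{(l)}\|_4\le Ke^{-l}.
\]
It follows that
\begin{equation}\label{eq:weak}
|\Cov(Z_i,Z_j)|\le Ke^{-|i-j|/2},\qquad\Var\sum_{j<J}\bigl(Z_j-Z_j^{(l)}\bigr)\le KJle^{-2l}.
\end{equation}
For the first bound, approximate both variables at the level $l'=\lfloor|i-j|/2\rfloor$. For the second, the covariance of the $i$-th and $j$-th summands is always at most $Ke^{-2l}$ in absolute value. If $l'\ge l$, it is at most $Ke^{-l-l'}$, because $Z_i^{(l')}-Z_i^{(l)}$ and $Z_j^{(l')}-Z_j^{(l)}$ are independent.

\smallskip
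\emph{Step 4: small deficits determine the covariances.} For $i\in\mathbb Z$ let
\[
\Gamma_i=\frac4{D^2}\iint\int_{e^{-1}}^1\int_{e^{-i-1}}^{e^{-i}}\sqrt{d(t)d(t')}\;\kappa_{\rho(t,t')}\Bigl(\frac\alpha{\sqrt{d(t)}},\frac{\alpha'}{\sqrt{d(t')}}\Bigr)\,d\alpha'\,d\alpha\,d\mu(t)\,d\mu(t').
\]
By symmetry and homogeneity, $\Gamma_{-i}=\Gamma_i$. The integral of the integrand over all $\alpha'>0$ is $d(t)d(t')\gamma(\rho(t,t'))/(4\alpha)$. Hence $\sum_i\Gamma_i=\tau_\mu^2$, with absolute convergence by Proposition~\ref{prop:gamma}(a). We claim that, for fixed $i\ge0$ and along any sequence of pairs $(n,j)$,
\begin{equation}\label{eq:claim}
j\to\infty,\quad j+i<J,\quad\delta_j+\delta_{j+i}\to0\qquad\Longrightarrow\qquad\Cov(Z_j,Z_{j+i})\to\Gamma_i .
\end{equation}

It suffices to prove this along a further subsequence. We rescale by setting
\[
\widetilde W(t,\alpha)=e^{-j}W(t,\alpha e^{-j}),\quad\widetilde G_{t,\alpha}(s)=e^{-j}G_{t,\alpha e^{-j}}(e^{2j}s),\quad\widetilde b_t(s)=e^{-2j}b_t(e^{2j}s),
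\]
for $\alpha\in[e^{-1},1]\cup[e^{-i-1},e^{-i}]$. Then $\widetilde W(t,\alpha)$ is the supremum of $\widetilde G_{t,\alpha}(s)-e^j\widetilde b_t(s)-\alpha s$ over $s\le\ell e^{-2j}$, and this horizon tends to infinity. By Lemma~\ref{lem:max}, the rescaled suprema below are bounded in $L^4$, and times $s\ge x$ contribute $O(x^{-1/2})$ in $L^4$. So weak convergence of the processes on compact intervals implies convergence of the suprema and of their first two moments.

The functions $d(t)/(2\alpha)-\E\widetilde W(t,\alpha)$ are non-negative by \eqref{eq:kingman}, and their integrals tend to zero by assumption. Along a subsequence, therefore,
\begin{equation}\label{eq:regular}
\E\widetilde W(t,\alpha)\to d(t)/(2\alpha)
\end{equation}
for almost every $(t,\alpha)$. Call $(t,\alpha)$ \emph{regular} if \eqref{eq:regular} holds and $d(t)>0$. If $d(t)=0$, then $\widetilde W(t,\alpha)=0$.

For a regular pair we have $\widetilde b_t(s)\to0$ for every $s$. Otherwise, by Lipschitz continuity, $\widetilde b_t\ge\eta>0$ along a further subsequence on a fixed compact interval $I\subset(0,\infty)$ of positive length. The supremum of the rescaled walk over $I$ then tends to $-\infty$ in probability. Outside $I$ we use \eqref{eq:dom}, which applies for large $j$, and Donsker's theorem for $S^\circ$. This gives
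\[
\limsup\E\widetilde W(t,\alpha)\le\E\sup_{s\notin I}\bigl(\sqrt{d(t)}\,B_1(s)-\alpha s\bigr)<\frac{d(t)}{2\alpha}.
\]
The last inequality is strict because, with positive probability, the overall maximum is attained only in the interior of $I$. This contradicts \eqref{eq:regular}.

Now take two regular pairs $(t,\alpha)$ and $(t',\alpha')$. Since $f_tf_{t'}=f_{t\vee t'}$, the product $g_tg_{t'}$ equals $\Cov(f_t,f_{t'})$ plus a linear combination of $g_t$ and $g_{t'}$. The covariance formula for Poisson integrals, together with $\widetilde b_t,\widetilde b_{t'}\to0$, yields
\[
\Cov\bigl(\widetilde G_{t,\alpha}(s),\widetilde G_{t',\alpha'}(s)\bigr)\to s\Cov(f_t,f_{t'}),
\]
and likewise for the variances. The two processes jointly have independent increments, and their jumps are at most $2e^{-j}$. By the functional central limit theorem, they converge jointly to $\sqrt{d(t)}\,B_1$ and $\sqrt{d(t')}\,B_2$, where $B_1,B_2$ have correlation $\rho(t,t')$.

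Let $W^*(t,\alpha)$ be the supremum of $\widetilde G_{t,\alpha}(s)-\alpha s$ over $s\le\ell e^{-2j}$. Then $W^*\ge\widetilde W$ and $\E W^*\to d(t)/(2\alpha)$. By \eqref{eq:regular}, $W^*-\widetilde W\to0$ in $L^1$, and hence in $L^2$. The same holds at $(t',\alpha')$. So $\Cov(\widetilde W(t,\alpha),\widetilde W(t',\alpha'))$ converges to the integrand of $\Gamma_i$. Fubini's theorem and dominated convergence prove \eqref{eq:claim}.

\smallskip
\emph{Step 5: conclusion.} Let $\Sigma_n=(2J)^{-1/2}\sum_\pm\sum_{j<J}(Z_j^\pm-\E Z_j^\pm)$. By \eqref{eq:weak}, $\Var\Sigma_n\le K$, and by \eqref{eq:sum},
\[
T_n=\Sigma_n-\frac{\Delta_n}{\sqrt{\log n}}+o_\Prob(1).
\]
Along any subsequence with $\Delta_n/\sqrt{\log n}\to\infty$, we get $\Prob(T_n>z)\to0$.

Suppose instead that $\Delta_n=O(\sqrt{\log n})$. Then all but $o(J)$ of the deficits are at most $J^{-1/4}$. By \eqref{eq:claim}, $J^{-1}\sum_j\Cov(Z_j,Z_{j+i})\to\Gamma_i$ for each $i$ and each sign. The first bound in \eqref{eq:weak} then gives $\Var\Sigma_n\to\tau_\mu^2$. Let $\Sigma_n^{(l)}$ be defined with $Z_j^{(l)}$ in place of $Z_j$. Its summands are $2l$-dependent with bounded fourth moments, so it is asymptotically normal along every subsequence on which its variance converges \citep{Berk1973}. Moreover, $\|\Sigma_n-\Sigma_n^{(l)}\|_2\le K\sqrt l\,e^{-l}$ by \eqref{eq:weak}. Letting $l\to\infty$, we obtain $\Sigma_n\to N(0,\tau_\mu^2)$ in distribution.

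Under independence $\Delta_n\le K$, which proves (a). In general, every subsequence has a further subsequence of one of the two types. Since $\Delta_n\ge0$, it follows that $\limsup\Prob(T_n>z)\le1-\Phi(z/\tau_\mu)$. The sequence $(P^{(n)})$ was arbitrary, so this is the upper bound in (b). The lower bound follows from (a).
\end{proof}

\begin{remark}[Testing]
For continuous marginals, reject negative quadrant dependence if
\[
n\xiu_n>\log n+z_\alpha\tau\sqrt{\log n}.
\]
By Theorem~\ref{thm:null}, the size of this rank test over all NQD copulas tends to $\alpha$. It is consistent against every other copula, and against all sequences of alternatives with $\xiu\ge(1+\varepsilon)(\log n)/n$, $\varepsilon>0$. By part (a), the same holds if the critical value is replaced by the exact quantile under independence, which can be simulated from uniform random permutations.
\end{remark}

\begin{remark}[The mean under independence]
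Let $H_n=\sum_{k\le n}1/k$. \citet{SGP2019} proved that the isotonic regression of a centred exchangeable vector in $\R^n$, with unit variances and pairwise correlation $c$, has expected squared norm $cn+(1-c)H_n$. For independent continuous variables, apply this with $c=-1/(n-1)$ to each threshold, conditionally on the order statistics of the $Y_i$. This gives $\E\xiu_n=(H_n-1)/(n-1)$. For $n=100,500,2000,5000$, the values round to $0.042$, $0.012$, $0.004$ and $0.002$, which are the simulated means in \citet[Table~2]{Siburg2026}.
\end{remark}

\end{document}
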